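\documentclass[11pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}
\title{Multiplication operators defined by sums of one-variable functions on $L_a^2(\mathbb{D}^d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} Let $F(z)=f_1(z_1)+\cdots+f_d(z_d)$. We determine the von Neumann algebra
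$\V^*(F)=\{M_F,M_F^*\}'$ on $L_a^2(\D^d)$ for every $d$ and all nonconstant polynomials or entire functions $f_i$.
Its dimension is the permanent of a matrix of greatest common divisors. For bounded $f_i$ in the little Bloch space,
$\V^*(F)$ is generated by one-variable intertwiners combined with permutations of the variables. These results
come from a Schur--Weyl type theorem for Kronecker sums of irreducible operators, which holds under a sharp
condition on the essential spectra of their self-commutators.

\section{Introduction}

The reducing subspaces of a multiplication operator record the symmetries of its symbol. On the Hardy space of
the disk this was made precise by Baker, Deddens and Ullman \cite{BDU}, Thomson \cite{T} and Cowen \cite{Cow}.
On the Bergman space of the disk, the study of finite Blaschke products led from Zhu's paper \cite{Zhu} to the
theorem of Douglas, Putinar and Wang \cite{DPW}. An account is given in the book \cite{GH}.

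For a single symbol in several variables the level sets are no longer discrete, and the known results concern
special symbols. Dan and Huang \cite{DH} proved that on the Bergman space of the bidisk
\begin{equation}\label{DH}
\{M_{z^k+w^l},M_{z^k+w^l}^*\}'\cong M_2(\C)^{\oplus(\delta^2-\delta)/2}\oplus\C^{\,kl-\delta^2+2\delta},
\qquad \delta=\gcd(k,l).
\end{equation}
Wang, Dan and Huang \cite{WDH} then treated $\alpha z^k+\beta w^l$. Guo and Wang \cite{GW1} studied
$A\otimes I+I\otimes B$ for unilateral weighted shifts $A,B$ whose squared weights have nonvanishing third
differences, with applications to the same symbols on weighted spaces. In \cite{GW2} they showed that a
quasi-homogeneous polynomial symbol always has a minimal reducing subspace, and that $T_{z+\overline w}$ is
irreducible on $H^2(\D^2)$. Sums $A\otimes I+I\otimes A$ of matrices are considered in \cite{GPPR}, and the tuple of
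all elementary symmetric polynomials on the polydisk in \cite{BGMS}. The proof of (\ref{DH}) is an explicit
computation with monomials in two variables. Here we allow any number of variables and symbols with no homogeneity.

Let $\D$ be the unit disk and $L_a^2(\D^d)$ the Bergman space of the polydisk. For bounded operators $A$ and $B$ on
separable Hilbert spaces, put
$$\V^*(A,B)=\{X:\ XA=BX,\ XA^*=B^*X\},\qquad \V^*(A)=\V^*(A,A).$$
We write $\V^*(\phi)$ for $\V^*(M_\phi)$. The projections in $\V^*(A)$ correspond to the reducing subspaces of $A$,
and $A$ is \emph{irreducible} if $\V^*(A)=\C I$. Throughout the paper,
$$F(z)=f_1(z_1)+\cdots+f_d(z_d),$$
where the $f_i$ are nonconstant bounded holomorphic functions on $\D$.

Suppose first that the $f_i$ are entire. Put $k_i=\gcd\{n\geq1: f_i^{(n)}(0)\neq0\}$, so that
$$f_i(z)=f_i(0)+g_i(z^{k_i})$$
with $g_i$ entire. Write $i\sim j$ if $g_j(z)=g_i(\zeta z)$ for some $|\zeta|=1$, and let $[i]$ be the class of $i$.
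Put $\delta_{ij}=\gcd(k_i,k_j)$ if $i\sim j$, and $\delta_{ij}=0$ otherwise. Let
$$\Omega=\{a\in\mathbb{Z}^d:\ 0\leq a_i\leq k_i-1\}.$$
To $a\in\Omega$ we attach the $d$ \emph{labels}
$$\ell_i(a)=\Big([i],\frac{a_i+1}{k_i}\Big),\qquad 1\leq i\leq d.$$
The \emph{type} of $a$ is the multiset of its labels. For a type $\mu$, let $N_\mu$ be the number of $a\in\Omega$ of
type $\mu$. Let $S_\mu=S_{m_1}\times\cdots\times S_{m_r}$ be the product of symmetric groups given by the
multiplicities $m_1,\dots,m_r$ of the distinct labels in $\mu$. Our extension of (\ref{DH}) is as follows.

\begin{thm}\label{main}
Let $f_1,\dots,f_d$ be nonconstant polynomials or entire functions. Then on $L_a^2(\D^d)$ the algebra $\V^*(F)$ is
$*$-isomorphic to
$$\bigoplus_\mu M_{N_\mu}(\C)\otimes\C[S_\mu]\ \cong\ \bigoplus_\mu\bigoplus_{\pi}M_{N_\mu\dim\pi}(\C),$$
where $\mu$ runs over the types and $\pi$ over the irreducible representations of $S_\mu$. Moreover,
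$$\dim\V^*(F)=\operatorname{per}(\delta_{ij})=\sum_{\sigma\in S_d}\prod_{i=1}^d\delta_{i\sigma(i)}.$$
\end{thm}

\begin{cor}\label{abelian}
In Theorem \ref{main}, $\V^*(F)$ is abelian if and only if each class $[i]$ has at most two elements and
$\gcd(k_i,k_j)=1$ whenever $i\sim j$, $i\neq j$. The operator $M_F$ is irreducible if and only if all $k_i=1$ and
each class has one element.
\end{cor}

\begin{exam}
For $z^k+w^l$ there are $(\delta^2-\delta)/2$ types with $N_\mu=2$, and $\delta$ types with $S_\mu=S_2$. The remaining
$kl-\delta^2$ types contribute $\C$ each. This is (\ref{DH}). For $d\geq3$, the algebra
$\V^*(z_1^{k_1}+\cdots+z_d^{k_d})$ is never abelian. For instance,
$$\V^*(z_1^2+z_2^2+z_3^2)\cong\C^4\oplus M_2(\C)^{\oplus2}\oplus M_3(\C)^{\oplus4}.$$
\end{exam}

For $a\in\Omega$, let $L_a$ be the space of functions in $L_a^2(\D^d)$ of the form
$z^ah(z_1^{k_1},\dots,z_d^{k_d})$. These spaces reduce $M_F$, and their orthogonal sum is the whole Bergman space.
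Let $S(a)$ be the group of $\sigma\in S_d$ with $\ell_{\sigma(i)}(a)=\ell_i(a)$ for all $i$. It acts on $L_a$ by
permuting the variables of $h$. After rotating the coordinates, we may assume that $g_i=g_j$ whenever $i\sim j$.

\begin{thm}\label{minimal}
Under this normalization, the action of $S(a)$ is unitary and gives a $*$-isomorphism of $\C[S(a)]$ onto
$\V^*(M_F|L_a)$. Thus the minimal reducing subspaces contained in $L_a$ are exactly the ranges of the minimal
projections of $\C[S(a)]$.
\end{thm}

The structure behind these theorems needs very little regularity. Given $\sigma\in S_d$ and operators
$V_i:H_i\to K_{\sigma(i)}$, let
$$[V_1,\dots,V_d]_\sigma:H_1\otimes\cdots\otimes H_d\to K_1\otimes\cdots\otimes K_d$$
send $h_1\otimes\cdots\otimes h_d$ to the elementary tensor with $V_ih_i$ in position $\sigma(i)$. By a
\emph{standard space} we mean $H^2(\D)$ or the Bergman space on $\D$ with weight $(1-|z|^2)^\alpha$, $\alpha>-1$.
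An operator $A$ is \emph{essentially normal} if its self-commutator $C_A=A^*A-AA^*$ is compact. On a standard
space, $M_f$ is essentially normal for every $f$ in the disk algebra. On the Bergman spaces, this holds for
$f\in H^\infty(\D)$ exactly when $f$ is in the little Bloch space, that is, $(1-|z|^2)f'(z)\to0$ as $|z|\to1$
\cite{Ax,AFP}.

\begin{thm}\label{bloch}
Let $M_{f_i}$ be essentially normal on a standard space $\HH_i$, $1\leq i\leq d$. Add constants to the $f_i$ so that
$\sup_\D\re f_i=\sup_\D\im f_i=0$; this does not change $\V^*(F)$. Then on $\HH_1\otimes\cdots\otimes\HH_d$ the
algebra $\V^*(F)$ is a direct sum of type I factors, and it is the weakly closed linear span of the operators
$$[V_1,\dots,V_d]_\sigma,\qquad \sigma\in S_d,\quad V_i\in\V^*(M_{f_i},M_{f_{\sigma(i)}}).$$
If all $\V^*(f_i)$ are finite dimensional, as happens when the $f_i$ are holomorphic on $\overline\D$, then
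$$\dim\V^*(F)=\operatorname{per}\big(\dim\V^*(M_{f_i},M_{f_j})\big)<\infty.$$
\end{thm}

For example, if $B$ is a finite Blaschke product and $q=\dim\V^*(B)$ on $L_a^2(\D)$, then
$\dim\V^*(B(z_1)+\cdots+B(z_d))=d!\,q^d$ on $L_a^2(\D^d)$.

All of the above rests on one theorem about \emph{Kronecker sums}
$$A_1\boxplus\cdots\boxplus A_d=\sum_{i=1}^d I\otimes\cdots\otimes A_i\otimes\cdots\otimes I.$$
Call an operator $A$ on an infinite dimensional space \emph{admissible} if it is irreducible and the essential
spectrum of its self-commutator satisfies
\begin{equation}\label{adm}
\sigma_e(C_A)\subseteq\big[\,0,\tfrac12\|C_A\|\,\big).
\end{equation}
Irreducible essentially normal operators on infinite dimensional spaces are admissible. So are irreducible
hyponormal operators with $\|C_A\|_e<\frac12\|C_A\|$.

\begin{thm}\label{kron}
Let $A_1,\dots,A_d,B_1,\dots,B_d$ be admissible. Consider those $\sigma\in S_d$ for which there are unitaries $V_i$
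and constants $c_i$ with
$$V_iA_iV_i^*=B_{\sigma(i)}+c_iI\quad(1\leq i\leq d),\qquad c_1+\cdots+c_d=0,$$
and fix one choice of the $V_i$ for each such $\sigma$. Then the operators $[V_1,\dots,V_d]_\sigma$ form a basis of
$\V^*(A_1\boxplus\cdots\boxplus A_d,\,B_1\boxplus\cdots\boxplus B_d)$.
\end{thm}

Taking the unilateral shift and its adjoint as the two summands, one recovers the irreducibility of
$T_{z+\overline w}$ proved in \cite{GW2}.

\begin{rem}
Both ends of the interval in (\ref{adm}) are sharp. Theorem \ref{kron} fails, even for subnormal operators, if the
right endpoint is included. It also fails if $0$ is replaced by $-\varepsilon\|C_A\|$ for any $\varepsilon>0$. See
Examples \ref{ex1} and \ref{ex2}. Theorem \ref{bloch} extends to some symbols outside the little Bloch space
(Remark \ref{beyond}). We have neither proved nor disproved that its spanning assertion holds for arbitrary
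$f_i\in H^\infty(\D)$.
\end{rem}

As in \cite{DH}, we start from the spectrum of the self-commutator. We use it in a Lie algebra attached to an
intertwiner. For matrices, the link between the commutant of Kronecker sums and the Lie algebra generated by the
summands is known in quantum control \cite{ZS}. The use of weak limits is familiar from the representation theory
of infinite dimensional classical groups \cite{Ol}, and our last step is the usual Schur--Weyl duality (see \cite{BN}
for operator algebra versions). The main new step is Lemma \ref{key}, which shows that the compact operators in our
Lie algebra form an associative algebra.

Section 2 contains the lemmas on Lie algebras and on one-variable symbols. In Section 3 we prove Theorems
\ref{kron} and \ref{minimal}. In Section 4 we compare the resulting subspaces and prove Theorems \ref{bloch} and
\ref{main}.

\section{Some preliminary lemmas}

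Weak convergence of operators refers to the weak operator topology, and $\K(H)$ denotes the compact operators on
$H$. We use the structure theorem for $C^*$-subalgebras of $\K(H)$ \cite[Section 1.4]{Ar}: apart from a subspace on
which it vanishes, such an algebra is unitarily equivalent to a $c_0$-direct sum of algebras
$\K(E_\alpha)\otimes I$ acting on $E_\alpha\otimes\C^{m_\alpha}$, with $m_\alpha<\infty$. In particular, each of its
closed ideals is a direct summand.

Call a weak$^*$ closed linear subspace $\Lie\subseteq B(H)$ a \emph{saturated Lie algebra} if it is closed under
adjoints and commutators, and has the following property.
\begin{itemize}
\item[(P)] If $Z_n,W_n\in\Lie$ tend weakly to $0$ and $Z_nW_n\to Q$ weakly, then $Q\in\Lie$.
\end{itemize}
Fix $Y=Y^*\in\Lie$. For $X\in\Lie$, the operators $e^{itY}Xe^{-itY}=e^{it\operatorname{ad}Y}X$ lie in $\Lie$ and depend
norm continuously on $t$. For $m\in C_c^\infty(\mathbb{R})$, write $m(s)=\int k(t)e^{ist}dt$ with $k$ a Schwartz
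function, and put
$$X_m=\int_{\mathbb{R}}k(t)\,e^{itY}Xe^{-itY}\,dt\in\Lie.$$
If $P$ is the projection onto $\ker(Y-\lambda)$, then $e^{-itY}P=e^{-it\lambda}P$, and so
\begin{equation}\label{filter}
X_mP=m(Y-\lambda)XP.
\end{equation}
The integral defining $X_m$ makes sense in any unital $C^*$-algebra, and the following fact is standard.

\begin{lem}\label{pw}
Let $X$ and $Y=Y^*$ belong to a unital $C^*$-algebra. If the spectrum of $Y$ lies in an interval of length $D$ and
$m$ vanishes on a neighborhood of $[-D,D]$, then $X_m=0$.
\end{lem}
\begin{proof}
After adding a real constant to $Y$, we may assume $\|Y\|\leq D/2$. For a bounded linear functional $\varphi$, the
entire function $u(t)=\varphi(e^{itY}Xe^{-itY})$ satisfies $|u(t)|\leq\|\varphi\|\|X\|e^{D|\im t|}$. By the
Paley--Wiener--Schwartz theorem, its Fourier transform is supported in $[-D,D]$. Hence
$\varphi(X_m)=\int ku\,dt=0$.
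\end{proof}

In the next two lemmas, $\Lie$ is a saturated Lie algebra on $H\neq\{0\}$ with no nonzero finite dimensional
invariant subspace.

\begin{lem}\label{inf}
Let $Y=Y^*\in\Lie$, and suppose that $\lambda=\max\sigma(Y)$ is an eigenvalue of finite multiplicity, with
eigenprojection $P$. Then $\mathcal{X}=\{(I-P)XP:X\in\Lie\}$ is infinite dimensional.
\end{lem}
\begin{proof}
Suppose that $\dim\mathcal{X}<\infty$. Since
$$(I-P)[Y,X]P=(Y-\lambda)(I-P)XP,$$
left multiplication by $Y-\lambda$ maps $\mathcal{X}$ into itself. It is self-adjoint and negative definite for the
Hilbert--Schmidt inner product. Choose a basis of eigenvectors $(I-P)X_jP$, with $X_j\in\Lie$ and eigenvalues
$\mu_j<0$. Let $N_j\in\Lie$ be a weak$^*$ cluster point, as $n\to\infty$, of
$$\frac1{2n}\int_{-n}^n e^{-it\mu_j}e^{itY}X_je^{-itY}\,dt.$$
Then $[Y,N_j]=\mu_jN_j$ and $(I-P)N_jP=(I-P)X_jP$.

Let $G_n$ be the span of the vectors $N_{j_1}\cdots N_{j_r}h$ with $h\in PH$ and $0\leq r\leq n$. It is finite
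dimensional, and $\Lie G_0\subseteq G_1$ by the choice of the $N_j$. The identity
$XN_jv=N_jXv+[X,N_j]v$ gives $\Lie G_n\subseteq G_{n+1}$ for all $n$, by induction. On the other hand,
$$N_{j_1}\cdots N_{j_r}h\in\ker(Y-\lambda-\mu_{j_1}-\cdots-\mu_{j_r}),$$
and this kernel is zero for large $r$ because $Y$ is bounded. So $G_n=G_{n+1}$ for large $n$. Then $G_n$ is a nonzero
finite dimensional invariant subspace, a contradiction.
\end{proof}

\begin{lem}\label{key}
The set $\Lie_0=\Lie\cap\K(H)$ is a $C^*$-algebra.
\end{lem}
\begin{proof}
Let $\B$ be the $C^*$-algebra generated by $\Lie_0$. Let $J\subseteq\Lie$ be the linear span of all the limits $Q$
occurring in (P). It is self-adjoint. If $Q=\lim Z_nW_n$ is such a limit and $Y\in\Lie_0$, write
$$Z_nW_nY=Z_n[W_n,Y]+Z_nYW_n.$$
The operators $[W_n,Y]$ lie in $\Lie$ and tend weakly to $0$. Since $Y$ is compact and $(Z_n)$ is bounded,
$Z_nYW_n\to0$ strongly. Hence $QY\in J$. Taking adjoints, we get $J\Lie_0+\Lie_0J\subseteq J$. Therefore the norm
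closure $J_0$ of $J\cap\K(H)$ is a closed ideal of $\B$, and $J_0\subseteq\Lie_0$. We show that $J_0=\Lie_0$.

Suppose not, and write $\B=J_0\oplus J_1$ with $J_1$ a closed ideal. Take a self-adjoint element of
$\Lie_0\setminus J_0$ and subtract its $J_0$-component. This gives a nonzero self-adjoint $Y\in\Lie_0\cap J_1$. For
every $Q\in J$ we have $QY\in J_0$, and so
\begin{equation}\label{zero}
YQY=0.
\end{equation}
Replacing $Y$ by $-Y$ if necessary, assume that $\lambda=\max\sigma(Y)>0$. Let $P$ be its eigenprojection, and let
$\gamma>0$ be the distance from $\lambda$ to the rest of $\sigma(Y)$. Let $E$ be the spectral projection of $Y$ for
$\{s:|s|>\gamma/4\}$; it has finite rank. Choose $m\in C_c^\infty(\mathbb{R})$ equal to $1$ on $[-2\|Y\|,-\gamma]$ and to
$0$ on $[-2\gamma/3,\infty)$. By (\ref{filter}), and by Lemma \ref{pw} applied on $(I-E)H$ with $D=\gamma/2$,
$$(I-P)X_mP=(I-P)XP,\qquad (I-E)X_m(I-E)=0\qquad(X\in\Lie).$$
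Lemma \ref{inf} now shows that
$$\mathfrak{n}=\{X\in\Lie:(I-E)X(I-E)=0\}$$
is infinite dimensional. Each $X\in\mathfrak{n}$ equals $XE+EX(I-E)$. It therefore has finite rank, and its
Hilbert--Schmidt norm satisfies $\|X\|_2^2\leq\|XE\|_2^2+\|X^*E\|_2^2$.

Choose a sequence $X_n\in\mathfrak{n}$ which is orthonormal for the Hilbert--Schmidt inner product. Then
$\|X_n\|\leq1$ and $X_n\to0$ weakly. Along a subsequence, $X_n^*X_n$ and $X_nX_n^*$ converge weakly. The sum $Q$ of the
two limits lies in $J$, and
$$\operatorname{tr}(EQE)=\lim\big(\|X_nE\|_2^2+\|X_n^*E\|_2^2\big)\geq1.$$
But $E=\psi(Y)Y$ for a bounded function $\psi$, so (\ref{zero}) gives $EQE=0$. This contradiction proves the lemma.
\end{proof}

We turn to symbols in one variable. The reproducing kernel at $y\in\D$ is denoted by $K_y$.

\begin{lem}\label{faithful}
Let $f$ be a multiplier of a reproducing kernel Hilbert space of holomorphic functions on $\D$, and let $y\in\D$.
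Then $\V^*(f)$ acts faithfully on $\ker(M_f-f(y))^*$.
\end{lem}
\begin{proof}
Suppose that $V\in\V^*(f)$ vanishes on this kernel. Then $M=(\ker V)^\perp$ is a reducing subspace on which
$(M_f-f(y))^*$ is injective. So $(f-f(y))^nM$ is dense in $M$ for every $n$. Every function in $M$ thus vanishes to
infinite order at $y$, and $M=\{0\}$.
\end{proof}

For a positive sequence $\omega$ with $\omega_{n+1}/\omega_n\to1$, let $H^2(\omega)$ be the space of holomorphic
functions on $\D$ with $\|\sum c_nz^n\|^2=\sum|c_n|^2\omega_n<\infty$. On this space $M_z$ is a weighted shift whose
weights tend to $1$, so it is essentially normal and has spectrum $\overline\D$. For entire $g$, the operator
$M_g=g(M_z)$ is then essentially normal, with spectrum $g(\overline\D)$.

Call an entire function $g$ \emph{reduced} if $g(0)=0$ and $\gcd\{n:g^{(n)}(0)\neq0\}=1$. The theorem of Baker,
Deddens and Ullman \cite{BDU} says the following. If $g$ is a nonconstant entire function and $k$ is the least nonzero
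winding number of the curve $g(e^{i\theta})$ about a point off the curve, then $g$ is an entire function of $z^k$.
Hence, for reduced $g$, the open set
$$\Delta_g=\{\lambda\notin g(\partial\D):\ g-\lambda\text{ has exactly one zero in }\D,\text{ counting multiplicity}\}$$
is nonempty. The next lemma combines this with a familiar reproducing kernel argument.

\begin{lem}\label{entire}
Let $g$ and $\tilde g$ be reduced entire functions.
\begin{itemize}
\item[(i)] $M_g$ is irreducible on $H^2(\omega)$, and hence admissible.
\item[(ii)] $M_g$ on $H^2(\omega)$ is unitarily equivalent to $M_{\tilde g}+cI$ on $H^2(\tilde\omega)$ if and only if
$c=0$, the sequences $\omega$ and $\tilde\omega$ are proportional, and $\tilde g(z)=g(\zeta z)$ for some $|\zeta|=1$.
\end{itemize}
\end{lem}
\begin{proof}
For $\lambda\in\Delta_g$ we have $g-\lambda=(z-y)u$, where $y\in\D$ and $u$ is entire with no zeros in $\overline\D$. So
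$M_u$ is invertible, and
\begin{equation}\label{ker}
\ker(M_g-\lambda)^*=\ker(M_z-y)^*=\C K_y.
\end{equation}
Now (i) follows from Lemma \ref{faithful}.

The conditions in (ii) are clearly sufficient. Conversely, let $V$ be unitary with $VM_g=(M_{\tilde g}+c)V$. The two
operators have the same spectrum, so $\Delta_g$ lies in the closure of $\tilde g(\D)+c$. Hence
$O=\{y\in\D:\tilde g(y)+c\in\Delta_g\}$ is a nonempty open set. For $y\in O$, let $\rho(y)$ be the point of $\D$ with
$g(\rho(y))=\tilde g(y)+c$. By (\ref{ker}), $V^*$ maps the kernel $\tilde K_y$ of $H^2(\tilde\omega)$ to a multiple of
$K_{\rho(y)}$. With $v=V1$, this says that
\begin{equation}\label{comp}
Vh=v\cdot(h\circ\rho)
\end{equation}
on $O$. In particular $\rho=(Vz)/v$ extends meromorphically to $\D$, and $Vz^n=v\rho^n$ there. Since
$|v(y)\rho(y)^n|\leq\omega_n^{1/2}\|\tilde K_y\|$ and $\omega_n^{1/n}\to1$, we get $|\rho|\leq1$ wherever $v\neq0$.
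Thus $\rho$ is a nonconstant holomorphic self-map of $\D$, and (\ref{comp}) holds on $\D$.

The same reasoning applies to $V^{-1}$. Composing the two formulas shows that $\rho$ is an automorphism of $\D$. If
$\rho$ were not a rotation, it would have a pole in $\C$. Then $g\circ\rho$ would be unbounded near that pole, although
it agrees with the entire function $\tilde g+c$. Hence $\rho(z)=\zeta z$, and evaluation at $0$ gives $c=0$. Finally,
$V^*\tilde K_0$ is a multiple of $K_0$ by (\ref{comp}). Both kernels are constant functions, so $v$ is constant.
Therefore $\omega_n=\|Vz^n\|^2=|v|^2\tilde\omega_n$.
\end{proof}

\section{Minimal reducing subspaces}

This section proves Theorems \ref{kron} and \ref{minimal}. We first show that a saturated Lie algebra containing a
finite direct sum of admissible operators is large.

\begin{prop}\label{full}
Let $T_j$ be admissible operators on $H_j$, $1\leq j\leq n$, and let $\Lie\subseteq\bigoplus_jB(H_j)$ be a saturated Lie
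algebra containing $T=\bigoplus_jT_j$. Then $\Lie$ contains every $\bigoplus_jX_j$ with the following property:
$VX_iV^*=X_j$ whenever $V:H_i\to H_j$ is a unitary for which $VT_iV^*-T_j$ is scalar.
\end{prop}
\begin{proof}
A finite dimensional invariant subspace of $\Lie$ projects onto finite dimensional reducing subspaces of the $T_j$,
so it is zero. By Lemma \ref{key}, the compact operators in $\Lie$ form a $C^*$-algebra $\B$. Note that
$[\Lie,\B]\subseteq\B$. Let $\pi_j$ be the restriction of $\B$ to $H_j$, and put $\Lambda=\{j:\pi_j\neq0\}$.

\vskip2mm
\noindent\textbf{Claim 1.} $\pi_j(\B)=\K(H_j)$ for $j\in\Lambda$.

The unitary groups $e^{it\re T_j}$ and $e^{it\im T_j}$ normalize $\pi_j(\B)$. They therefore preserve its common
kernel, and permute the summands $E_\alpha\otimes\C^{m_\alpha}$ of the structure theorem. Being norm continuous, they
fix each summand. As $T_j$ is irreducible, we may thus write
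$$H_j=E\otimes\C^r,\qquad \pi_j(\B)=\K(E)\otimes I.$$
Regard $T_j$ as an $r\times r$ matrix over $B(E)$. Since $[T_j,\pi_j(\B)]\subseteq\pi_j(\B)$, its off-diagonal entries
and the differences of its diagonal entries commute with $\K(E)$. They are therefore scalars, and
$T_j=R\otimes I+I\otimes N$ for some $R\in B(E)$ and $N\in M_r(\C)$. It follows that
$$\sigma_e(C_{T_j})=\sigma_e(C_R)+\sigma(C_N).$$
We have $\min\sigma_e(C_R)\leq0$, because $R^*R$ and $RR^*$ have the same essential norm. So (\ref{adm}) gives
$C_N\geq0$. As $\operatorname{tr}C_N=0$, the matrix $N$ is normal. The irreducibility of $T_j$ now forces $r=1$.

\vskip2mm
\noindent\textbf{Claim 2.} If $i,j\in\Lambda$ and $\pi_j=V\pi_i(\cdot)V^*$ for a unitary $V$, then $VT_iV^*-T_j$ is scalar.

Indeed, for $b\in\B$,
$$[T_j,\pi_j(b)]=\pi_j([T,b])=V[T_i,\pi_i(b)]V^*=[VT_iV^*,\pi_j(b)].$$
So $VT_iV^*-T_j$ commutes with $\K(H_j)$, and the claim follows.

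\vskip2mm
By Claim 1 and the structure theorem, the weak$^*$ closure $\overline\B\subseteq\Lie$ consists of all
$\bigoplus_jX_j$ such that $X_j=0$ for $j\notin\Lambda$, and $X_j=VX_iV^*$ for all $i,j,V$ as in Claim 2. In view of
Claim 2, it remains only to prove the following.

\vskip2mm
\noindent\textbf{Claim 3.} $\Lambda=\{1,\dots,n\}$.

Suppose not. By Claim 2, the operator with components $C_{T_j}$ for $j\in\Lambda$ and $0$ for $j\notin\Lambda$ lies in
$\overline\B$. Subtracting it from $C_T$, we obtain $Y\in\Lie$ with components $0$ for $j\in\Lambda$ and $C_{T_j}$ for
$j\notin\Lambda$. Put $\lambda=\|Y\|>0$. By (\ref{adm}), $\sigma_e(Y)\subseteq[0,D]$ for some $D<\lambda/2$. Replacing
$Y$ by $-Y$ if necessary, we have $\lambda=\max\sigma(Y)$, and $\sigma_e(Y)$ lies in $[0,D]$ or in $[-D,0]$.

Fix $\eta$ with $D<\eta<\lambda/2$, and let $E_\eta$ be the spectral projection of $Y$ for $(-\infty,\eta]$. Then
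$I-E_\eta$ has finite rank. In particular, $\lambda$ is an eigenvalue of finite multiplicity; let $P$ be its
eigenprojection. By Lemma \ref{inf}, there is $X\in\Lie$ with $E_\eta XP\neq0$. Since $\eta-\lambda<-\eta$, we can
choose $m\in C_c^\infty(\mathbb{R})$ equal to $1$ on $[-2\lambda,\eta-\lambda]$ and to $0$ on $[-\eta,\infty)$. Lemma
\ref{pw}, applied in the Calkin algebra, shows that $X_m$ is compact. So $X_m\in\B$. By (\ref{filter}),
$$E_\eta X_mP=E_\eta XP\neq0.$$
But $PH\subseteq\bigoplus_{j\notin\Lambda}H_j$, where $H=\bigoplus_jH_j$, and $\B$ vanishes on this subspace. This is a
contradiction.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{kron}.}
Put $T_i=A_i$ and $T_{d+i}=B_i$, and let $H_j$ be the space on which $T_j$ acts. Choose representatives $R_\nu$, acting
on $E_\nu$, for the classes of $T_1,\dots,T_{2d}$ under unitary equivalence up to an additive constant. We may assume that
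$$H_j=E_{\nu(j)},\qquad T_j=R_{\nu(j)}+t_jI\quad(t_j\in\C).$$
If $V$ is unitary and $VR_\nu V^*=R_{\nu'}+cI$, then $\nu=\nu'$. Also $c=0$ because the spectrum is compact, and $V$ is
scalar because $R_\nu$ is irreducible.

Put $E=\bigoplus_\nu E_\nu$, and let $u_\sigma=[I,\dots,I]_\sigma$ act on $E^{\otimes d}$. Both
$H'=H_1\otimes\cdots\otimes H_d$ and $H''=H_{d+1}\otimes\cdots\otimes H_{2d}$ are summands of $E^{\otimes d}$. Let
$\Sigma$ be the set of $\sigma$ with $\nu(d+\sigma(i))=\nu(i)$ for all $i$, and put
$t=\sum_{i\leq d}(t_i-t_{d+i})$. If $t=0$, the operators listed in the theorem are, up to unimodular factors, the
$u_\sigma|H'$ with $\sigma\in\Sigma$. If $t\neq0$, there are none. The listed operators clearly intertwine the two
Kronecker sums and their adjoints. They are linearly independent, as one sees by applying them to
$e_1\otimes\cdots\otimes e_d$, where the vectors $e_i\in E_{\nu(i)}$ are orthonormal in $E$.

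Now let $U\neq0$ belong to $\V^*(A_1\boxplus\cdots\boxplus A_d,B_1\boxplus\cdots\boxplus B_d)$. For
$X=\bigoplus_jX_j\in\bigoplus_jB(H_j)$, put
$$\Gamma'(X)=X_1\boxplus\cdots\boxplus X_d,\qquad \Gamma''(X)=X_{d+1}\boxplus\cdots\boxplus X_{2d},$$
and define
$$\Lie=\{X:\ U\Gamma'(X)=\Gamma''(X)U,\ \ U\Gamma'(X^*)=\Gamma''(X^*)U\}.$$
The maps $\Gamma'$ and $\Gamma''$ are weak$^*$ continuous and preserve adjoints and commutators. So $\Lie$ is a weak$^*$
closed self-adjoint Lie algebra, and it contains $T=\bigoplus_jT_j$. To check (P), let $Z_n,W_n\in\Lie$ tend weakly to
$0$, with $Z_nW_n\to Q$ weakly. The difference $\Gamma'(Z_n)\Gamma'(W_n)-\Gamma'(Z_nW_n)$ is a sum of $d(d-1)$ terms in
which a component of $Z_n$ and a component of $W_n$ act on different tensor factors. Each such term tends weakly to
$0$. Hence $\Gamma'(Z_n)\Gamma'(W_n)\to\Gamma'(Q)$ weakly, and likewise for $\Gamma''$. This gives
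$U\Gamma'(Q)=\Gamma''(Q)U$. The same applies to $Q^*=\lim W_n^*Z_n^*$, so $Q\in\Lie$.

Let $\mathcal{N}=\bigoplus_\nu B(E_\nu)$. By Proposition \ref{full}, $\bigoplus_jX_{\nu(j)}\in\Lie$ for every
$X=\bigoplus_\nu X_\nu\in\mathcal{N}$. Taking $X_\nu=R_\nu$ and comparing with $T\in\Lie$, we get $tU=0$. So $t=0$.

Extend $U$ by zero to $E^{\otimes d}$. For $X\in\mathcal{N}$, it commutes with $X\boxplus\cdots\boxplus X$, and hence with
the exponential $(e^X)^{\otimes d}$. The operators $e^X$ fill a neighborhood of $I$ in $\mathcal{N}$, and
$X\mapsto X^{\otimes d}$ is a polynomial map. So $U$ commutes with $X^{\otimes d}$ for all $X\in\mathcal{N}$. By
polarization and weak$^*$ continuity, it commutes with $\sum_\sigma u_\sigma Zu_\sigma^*$ for every $Z$ in the von
Neumann tensor power $\mathcal{M}=\mathcal{N}^{\otimes d}$. That is, $U$ commutes with
$\mathcal{M}\cap\{u_\sigma:\sigma\in S_d\}'$.

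The last algebra is the commutant of the finite dimensional $*$-algebra $\mathcal{A}$ spanned by the operators
$u_\sigma\Pi$, where $\Pi$ runs over the projections onto the summands $E_{\nu_1}\otimes\cdots\otimes E_{\nu_d}$. Hence
$U\in\mathcal{A}''=\mathcal{A}$. Taking the corner from $H'$ to $H''$, we see that $U$ is a linear combination of the
$u_\sigma|H'$ with $\sigma\in\Sigma$. \hfill$\square$

\vskip2mm
\noindent\textbf{Proof of Theorem \ref{minimal}.}
For $s>0$, put $\omega^s_n=1/(n+s)$. The sequences $\omega^s$ and $\omega^{s'}$ are proportional only if $s=s'$. Put
$s_i=(a_i+1)/k_i$. In $L_a^2(\D)$, with normalized area measure,
$$\|z^{a_i+nk_i}\|^2=\frac1{k_i(n+s_i)}.$$
Therefore $h\mapsto z^ah(z_1^{k_1},\dots,z_d^{k_d})$ is a constant multiple of a unitary from
$\bigotimes_iH^2(\omega^{s_i})$ onto $L_a$. It gives a unitary equivalence
\begin{equation}\label{model}
(M_F-F(0))|L_a\ \cong\ M_{g_1}\boxplus\cdots\boxplus M_{g_d}\quad\text{on }\bigotimes_iH^2(\omega^{s_i}).
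\end{equation}
The $g_i$ are reduced, so the summands are admissible by Lemma \ref{entire}. Two of them coincide if their labels are
equal. If their labels differ, then by the same lemma they are not unitarily equivalent, even up to an additive
constant. By Theorem \ref{kron}, the permutation unitaries $u_\sigma$, $\sigma\in S(a)$, form a basis of
$\V^*(M_F|L_a)$. \hfill$\square$

\vskip2mm
The next two examples show that the interval in (\ref{adm}) cannot be enlarged. For an admissible $A$, Theorem
\ref{kron} gives $\dim\V^*(A\boxplus A)=2$.

\begin{exam}\label{ex1}
Let $A$ be the restriction of $M_{z+w}$ to the symmetric functions in $L_a^2(\D^2)$. It is subnormal, and it is
irreducible by \cite{DH} or Theorem \ref{minimal}. The operator $C_A$ is diagonal with eigenvalues
$\gamma_n+\gamma_m$, $0\leq n\leq m$, where $\gamma_n=\frac1{(n+1)(n+2)}$. Hence
$$\|C_A\|=1,\qquad \sigma_e(C_A)=\{0\}\cup\{\gamma_n:n\geq0\}\subseteq[0,\tfrac12].$$
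Now $A\boxplus A$ is multiplication by $z_1+z_2+z_3+z_4$ on the functions which are symmetric in $z_1,z_2$ and in
$z_3,z_4$. The algebra $\V^*(A\boxplus A)$ contains $I$, the flip of the two pairs of variables, and the projection onto
the fully symmetric functions. These three operators are linearly independent, since $1$ and $z_1z_2+z_3z_4$ are both
fixed by the flip and only the first is fully symmetric. So $\dim\V^*(A\boxplus A)\geq3$.
\end{exam}

\begin{exam}\label{ex2}
Let $S$ be the unilateral shift on $\ell^2$, let $e_{ij}$ be the matrix units of $M_2(\C)$, and put
$A=S\otimes I+\varepsilon I\otimes e_{21}$ with $0<\varepsilon<\frac12$. Then
$$C_A=(I-SS^*)\otimes I+\varepsilon^2I\otimes(e_{11}-e_{22}),$$
so $\|C_A\|=1+\varepsilon^2$ and $\sigma_e(C_A)=\{\pm\varepsilon^2\}$. The operators $I\otimes e_{11}$ and
$I\otimes e_{22}$ are spectral projections of $C_A$. Hence the von Neumann algebra generated by $A$ contains
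$I\otimes e_{21}$ and $S\otimes I$, and $A$ is irreducible. But the two copies of $\ell^2$ and the two copies of $\C^2$
can be flipped separately, so $\dim\V^*(A\boxplus A)\geq4$.
\end{exam}

\section{Unitarily equivalent reducing subspaces}

We now decompose each $M_{f_i}$ into irreducible parts and use Theorem \ref{kron} to compare the resulting reducing
subspaces of $M_F$. Part (i) below is a special case of Behncke's decomposition of essentially normal operators
\cite{Be}; we include the short proof.

\begin{lem}\label{parts}
Let $f,g\in H^\infty(\D)$ be nonconstant, and let $M_f$ and $M_g$ act on standard spaces.
\begin{itemize}
\item[(i)] If $M_f$ is essentially normal, then it is an orthogonal direct sum of admissible operators.
\item[(ii)] Let $R$ and $R'$ be restrictions of $M_f$ and $M_g$ to nonzero reducing subspaces. If $R$ is unitarily
equivalent to $R'+cI$, then $\sup\re f=\sup\re g+\re c$ and $\sup\im f=\sup\im g+\im c$.
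\end{itemize}
\end{lem}
\begin{proof}
(i) The operator $M_f$ has no eigenvalues, and hence no nonzero finite dimensional reducing subspace. Suppose that its
restriction to a reducing subspace $M$ is normal, and let $P_M$ be the projection onto $M$. For every $y\in\D$, the
vector $P_MK_y$ is annihilated by $(M_f-f(y))^*$, and hence by $M_f-f(y)$. So $P_MK_y=0$ for all $y$, and $M=\{0\}$.

Let $\mathcal{J}$ be the ideal of compact operators in $C^*(I,M_f)$. Its common kernel reduces $M_f$ to a normal operator,
and is therefore zero. By the structure theorem, the space is an orthogonal sum of subspaces $\overline{\mathcal{J}h}$ on
which $\mathcal{J}$ acts irreducibly. They reduce $M_f$ because $\mathcal{J}$ is an ideal. The restrictions of $M_f$ are
irreducible and essentially normal, and they act on infinite dimensional spaces.

(ii) For $h\neq0$, $t>0$ and $y\in\D$,
$$e^{t\re f(y)}\frac{|h(y)|}{\|K_y\|}\leq\|e^{tM_f}h\|\leq e^{t\sup\re f}\|h\|.$$
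The zeros of $h$ are isolated, so $t^{-1}\log\|e^{tM_f}h\|\to\sup\re f$ as $t\to\infty$. Applying this to $R$ and $R'$
gives the first equality. Replacing $f$ and $g$ by $-if$ and $-ig$ gives the second.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{bloch}.}
By Lemma \ref{parts}(i), $M_{f_i}=\bigoplus_pR_{i,p}$ with admissible $R_{i,p}$. Hence
$$M_F=\bigoplus_{\mathbf p}R_{\mathbf p},\qquad R_{\mathbf p}=R_{1,p_1}\boxplus\cdots\boxplus R_{d,p_d}.$$
By Lemma \ref{parts}(ii) and our normalization, $R_{i,p}$ can be unitarily equivalent to $R_{j,q}+cI$ only if $c=0$.
So by Theorem \ref{kron}, $\V^*(R_{\mathbf p},R_{\mathbf q})$ has a basis of operators $[V_1,\dots,V_d]_\sigma$, one for
each $\sigma$ such that
\begin{equation}\label{match}
R_{i,p_i}\text{ is unitarily equivalent to }R_{\sigma(i),q_{\sigma(i)}},\qquad 1\leq i\leq d.
\end{equation}
Extended by zero, $V_i$ lies in $\V^*(M_{f_i},M_{f_{\sigma(i)}})$. Every $U\in\V^*(F)$ is a strong limit of finite sums of
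its blocks, and these blocks lie in the spaces $\V^*(R_{\mathbf p},R_{\mathbf q})$. Conversely, all the operators listed
in the theorem belong to $\V^*(F)$. This proves the spanning assertion.

Each $\V^*(R_{\mathbf p})$ is finite dimensional. So the identity of $\V^*(F)$ is a sum of minimal projections, and
$\V^*(F)$ is a direct sum of type I factors.

If all $\V^*(f_i)$ are finite dimensional, then all the decompositions are finite. In this case
$n_{ij}=\dim\V^*(M_{f_i},M_{f_j})$ is the number of pairs $(p,q)$ with $R_{i,p}$ unitarily equivalent to $R_{j,q}$. The
dimension of $\V^*(F)$ is the number of triples $(\mathbf p,\mathbf q,\sigma)$ satisfying (\ref{match}), which is
$\sum_\sigma\prod_in_{i\sigma(i)}$.

Finally, suppose that $f_i$ is holomorphic on $\overline\D$, and choose $y\in\D$ with $f_i(y)\notin f_i(\partial\D)$.
Then $f_i-f_i(y)$ is a polynomial times an invertible multiplier. So $\ker(M_{f_i}-f_i(y))^*$ is finite dimensional,
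and by Lemma \ref{faithful} so is $\V^*(f_i)$. \hfill$\square$

\begin{rem}\label{beyond}
The proof uses essential normality only to write each $M_{f_i}$ as a direct sum of admissible operators. So the theorem
also allows, on $L_a^2(\D)$, any summand $f=z+\frac14\varphi$ with $\|\varphi\|_\infty\leq1$, whether or not $\varphi$ is
in the little Bloch space. Indeed, $M_z$ is bounded below by $1/\sqrt2$ and has index $-1$, so $\dim\ker M_f^*=1$. By
Rouch\'e's theorem $f$ has a zero in $\D$, and Lemma \ref{faithful} shows that $M_f$ is irreducible. In terms of Hankel
operators, $C_{M_f}=H_{\overline f}^*H_{\overline f}\geq0$. Since $H_{\overline z}$ is compact with norm $1/\sqrt2$ and
$\|H_{\overline\varphi}\|\leq1$,
$$\|C_{M_f}\|_e\leq\frac1{16}<\frac12\Big(\frac1{\sqrt2}-\frac14\Big)^2\leq\frac12\|C_{M_f}\|.$$
Thus $M_f$ is admissible.
\end{rem}

\noindent\textbf{Proof of Theorem \ref{main}.}
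Let $a,b\in\Omega$. By (\ref{model}), Lemma \ref{entire} and Theorem \ref{kron}, the space $\V^*(M_F|L_a,M_F|L_b)$ has a
basis of unitaries, indexed by those $\sigma\in S_d$ for which
\begin{equation}\label{labels}
\ell_{\sigma(i)}(b)=\ell_i(a),\qquad 1\leq i\leq d.
\end{equation}
So this space is zero if $a$ and $b$ have different types. If they have the same type, then $M_F|L_a$ and $M_F|L_b$ are
unitarily equivalent. For $a$ of type $\mu$, Theorem \ref{minimal} gives $\V^*(M_F|L_a)\cong\C[S_\mu]$. Grouping the
spaces $L_a$ by type, we obtain
$$\V^*(F)\cong\bigoplus_\mu M_{N_\mu}(\C)\otimes\C[S_\mu].$$
The second form follows from $\C[S_\mu]\cong\bigoplus_\pi M_{\dim\pi}(\C)$.

The dimension of $\V^*(F)$ is the number of triples $(a,b,\sigma)$ satisfying (\ref{labels}). The equation
$(x+1)/k=(y+1)/l$ has exactly $\gcd(k,l)$ integer solutions with $0\leq x<k$ and $0\leq y<l$. So for fixed $\sigma$
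there are $\prod_i\delta_{i\sigma(i)}$ pairs $(a,b)$. Summing over $\sigma$ gives the permanent. \hfill$\square$

\vskip2mm
\noindent\textbf{Proof of Corollary \ref{abelian}.}
The algebra is abelian if and only if every $N_\mu=1$ and no label occurs three times in a type. If a class has at
least three elements, the choice $a_i=k_i-1$ for all $i$ produces a label occurring at least three times. If $i\sim j$,
$i\neq j$ and $\delta_{ij}\geq2$, then the labels $([i],1)$ and $([i],1/\delta_{ij})$ can be assigned to $i$ and $j$ in
either order, so some $N_\mu\geq2$. If neither of these happens, then two distinct indices can share only the label
$([i],1)$. The type then determines $a$, and no label occurs more than twice.

For the last assertion, $\delta_{ii}=k_i$ and the matrix $(\delta_{ij})$ is symmetric with nonnegative integer entries.
Its permanent is therefore $1$ exactly when it is the identity matrix. \hfill$\square$

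\vskip2mm
We close with the other standard spaces. The proof of Theorem \ref{main} applies to them without change, once the
labels are adjusted to record when two of the sequences $(\|z^{a+nk}\|^2)_{n\geq0}$ are proportional.

On $H^2(\D^d)$ all these sequences are constant. The label is just $[i]$, and $\delta_{ij}=k_ik_j$ for $i\sim j$. In
particular,
$$\V^*(z_1^{k_1}+\cdots+z_d^{k_d})\cong M_{k_1\cdots k_d}(\C)\otimes\C[S_d].$$
For $d=2$ this is the Hardy space result quoted at the end of \cite{DH}.

On the Bergman space with weight $\prod_i(1-|z_i|^2)^\alpha$, where $\alpha>-1$ and $\alpha\neq0$, put $\beta=\alpha+1$
and $s=(a+1)/k$. Then
$$\frac{\|z^{a+(n+1)k}\|^2}{\|z^{a+nk}\|^2}=\prod_{j=0}^{k-1}\frac{n+s+j/k}{n+s+(j+\beta)/k}.$$
The zeros and poles of this rational function of $n$ determine the function
$$\sum_{j=0}^{k-1}\big(x^{s+j/k}-x^{s+(j+\beta)/k}\big)
=x^s(1-x)\Big(1+\frac{x^{1/k}-x^{\beta/k}}{1-x^{1/k}}\Big),\qquad 0<x<1.$$
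Letting $x\to0$, we recover first $s$ and then, since $\beta\neq1$, also $k$. So the label becomes $([i],k_i,a_i)$. In this
case $\delta_{ij}=k_i$ if $i\sim j$ and $k_i=k_j$, and $\delta_{ij}=0$ otherwise. Among the standard spaces, the greatest
common divisors in (\ref{DH}) and Theorem \ref{main} are thus special to the unweighted Bergman space.

\end{document}
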